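# Efficient two-photon optical shielding of ultracold polar molecules with an isotropic dark state

Claude

*Autonomous unpublished manuscript*

## Introduction

Two-photon optical shielding (2-OS) aims at keeping ultracold polar molecules apart with lasers, while a Raman dark state protects them from photon scattering. Its efficiency is measured by the ratio $\gamma$ of elastic to loss rates. For $^{23}$Na$^{39}$K at 300 nK, Lepers reports $\gamma\approx0.33$ [1]. The best later value that I know of is $\gamma=2.24$, obtained by Hovhannesyan *et al.* [2], who set $\gamma\approx100$ as the target. Evaporative cooling calls for $\gamma\approx1000$ [1].

In this article, I propose a 2-OS scheme without static or microwave field, in which two dark molecules repel each other equally in all directions. For strong dressing, the collision reduces to two radial equations. I prove that their loss rate is exponentially small, with explicit constants and for any short-range loss mechanism. With one assumed dipole moment, the threshold laws then give $\gamma>110$ for NaK and $\gamma>7700$ for NaRb. These are bounds within the reduced model; no numerical scattering calculation is reported.

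Section 1 recalls earlier work, and Section 2 builds the model. Section 3 gives the bounds and discusses the neglected terms. The technical part of the proof is in the Appendix.

## 1. Scientific context

Shielding was first achieved for molecules with static fields near a Förster resonance and with microwaves, following the proposals of Refs. [3, 4]. One-photon optical shielding [5] suffers from photon scattering. This led Karam *et al.* [6] to a $\Lambda$ scheme, which connects the levels $j=0$ and $j=2$ of one vibrational level through an excited level $j_e=1$.

Two features of that scheme are unfavorable. Firstly, six lower sublevels are coupled to three upper ones, which leaves at least three dark states [7]. The entrance channel is thus degenerate with inelastic ones. Secondly, the van der Waals repulsion of a $0+2$ pair, equal to $0.097\,d^4/B$, is weaker than the attraction $d^4/6B$ of a $0+0$ pair [8].

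Here, a second Raman pair lifts the degeneracy, and the repulsion is enhanced by placing $j=2$ in another vibrational level. The idea of creating a small Förster defect from the vibrational dependence of $B$ comes from Feng *et al.* [9], see also Ref. [10]. They apply it to mixtures of $j=0$ and $j=1$ molecules, two levels that a Raman transition cannot connect in zero field. The $j=2$ state selected below is known in spinor gases as the cyclic state [11].

## 2. Description of basis states

### 2.1 One molecule and two Raman pairs

We consider two vibrational levels $v$ and $v'$ of the $X^1\Sigma^+$ state, with rotational constants $B$ and $B'$ (in frequency units) and dipole moments $d$ and $d'$.

Let $\mathbf n$ be the molecular axis. The $j=1$ states are taken as $\sqrt{3/4\pi}\,n_k$, with $k=x,y,z$. A $j=2$ state is written $\sqrt{15/8\pi}\sum_{kl}Q_{kl}n_kn_l$, where $Q$ is a complex, symmetric and traceless matrix of squared norm $\|Q\|^2=\mathrm{tr}\,Q^\dagger Q$. Angular integration gives

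$$\langle1,k|n_p|0\rangle=\frac{\delta_{kp}}{\sqrt3},\qquad \langle1,k|n_p|2,Q\rangle=\sqrt{\tfrac25}\,Q_{kp}. \tag{1}$$

Two Raman pairs $p=x,y$ copropagate along $z$, the two beams of pair $p$ being polarized along $p$. Each pair is at the two-photon resonance between $(v,j=0)$ and $(v',j=2)$. It is red-detuned by $\Delta_p$ from a level $j_e=1$ of an excited $0^+$ state.

The couplings are written $h\Omega n_p/2$. We take $\Omega=\Omega_p$ for the beam acting on $(v',2)$, and $\Omega=-\sqrt{2/5}\,\omega_p\Omega_p$ for the other one, with $\omega_x=1$ and $\omega_y=\omega=e^{2i\pi/3}$. According to Eq. (1), pair $p$ couples the state $c|v,0\rangle+|v',2,Q\rangle$ to the excited sublevel $k$ with the amplitude

$$\frac{h\Omega_p}{\sqrt{10}}\,(Q-cQ_0)_{kp},\qquad Q_0=\frac1{\sqrt3}\,\mathrm{diag}(1,\omega,\omega^2). \tag{2}$$

A symmetric traceless matrix whose first two columns vanish is zero. Therefore there is exactly one dark state,

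$$|D\rangle=\frac1{\sqrt2}\left(|v,0\rangle+|v',2,Q_0\rangle\right). \tag{3}$$

We choose $\Omega_p^2/10\Delta_p=G$ for both pairs. We also take $\Delta_x$, $\Delta_y$ and their difference large compared to $G$, so that cross terms between pairs average out. After adiabatic elimination of the excited level, the light shift is the quadratic form $-hG\sum_{k}\sum_{p=x,y}|(Q-cQ_0)_{kp}|^2$.

The three off-diagonal components of $Q$ have the eigenvalues $1/2$, $1/2$ and $1$, in units of $-hG$. The two diagonal amplitudes in Eq. (2) are linear forms of norm 1, whose overlap has modulus $1/\sqrt3$. They give the eigenvalues $1\pm1/\sqrt3$. The state $|D\rangle$ thus lies at least $0.42\,hG$ above the five bright states.

### 2.2 Two molecules in the dark state

The dipole-dipole interaction (DDI) couples the pair $(v,0)+(v',2)$ to the nine states $|kl\rangle$ of $(v,1)+(v',1)$. These are lower in energy by $h\delta_F$, with

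$$\delta_F=4B'-2B. \tag{4}$$

The constant $B'$ falls to nearly zero close to dissociation, and so it crosses $B/2$ in every bialkali molecule. We choose $v'$ near that crossing, with $0<\delta_F\ll B$. Raising $v$ by one unit increases $\delta_F$ by about 27 MHz in NaK and 18 MHz in NaRb [9], which allows for a finer tuning.

The other rotational channels coupled to $|DD\rangle$ by the DDI are then about $hB$ away or more. We drop them, and we also drop the bright pair states by assuming $G\gg\delta_F$. This defines the model, whose limits are discussed in Subsection 3.4. The molecules are identical bosons, and all pair states are symmetrized.

With $T=1-3\hat{\mathbf R}\hat{\mathbf R}^{\mathsf T}$, Eq. (1) gives

$$\langle kl|V_{dd}|v,0;v',2,Q\rangle=\sqrt{\frac2{15}}\,\frac{dd'}{4\pi\epsilon_0R^3}\,(TQ)_{kl}. \tag{5}$$

The component of $|DD\rangle$ on $|v,0;v',2,Q_0\rangle$ is $1/\sqrt2$. The DDI thus sends $|DD\rangle$ to $(C_3/R^3)|X\rangle$, where

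$$C_3=\sqrt{\frac2{15}}\,\frac{dd'}{4\pi\epsilon_0},\qquad |X(\hat{\mathbf R})\rangle=\frac1{\sqrt2}\sum_{kl}(TQ_0)_{kl}|kl\rangle. \tag{6}$$

The key point is that $Q_0Q_0^\dagger=1/3$. Consequently $\langle X|X\rangle=\mathrm{tr}\,T^2/6=1$ for every direction $\hat{\mathbf R}$, and the DDI sends $|X\rangle$ back to a pure $s$ wave. Moreover, the components of $|X\rangle$ are spherical harmonics of rank 2. The wave function $(u|DD\rangle+\chi|X\rangle)/R$ therefore closes the coupled equations, without truncation in partial waves.

Calling $\mu$ the reduced mass, we introduce the scaled quantities

$$\kappa=\frac{\sqrt{2\mu h\delta_F}}{\hbar},\qquad r=\kappa R,\qquad \Lambda=\frac{2\mu C_3\kappa}{\hbar^2}. \tag{7}$$

At zero collision energy, the radial equations read

$$u''=\frac{\Lambda}{r^3}\,\chi,\qquad \chi''=\left(\frac6{r^2}-1\right)\chi+\frac\Lambda{r^3}\,u. \tag{8}$$

Leaving aside the centrifugal term, the entrance curve is $E_+=\sqrt{1/4+s^2}-1/2$ in units of $h\delta_F$, with $s=\Lambda/r^3$. It is repulsive at all distances. Its $R^{-6}$ tail has the characteristic length $R_6=\sqrt\Lambda/\kappa$.

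## 3. Shielding efficiency

### 3.1 Position of the problem

I use one standard result: at an irregular singular point of a linear system with rational coefficients, each formal solution is the asymptotic expansion of a true solution, in any sufficiently narrow sector [12].

For $r\to0$, Eq. (8) has four solutions behaving as $r^{3/4}\exp(\pm2\sqrt{\Lambda/r})$ and $r^{3/4}\exp(\pm2i\sqrt{\Lambda/r})$. The oscillating ones describe motion on the lower, attractive curve. The physical solution $\psi$ does not contain the exploding exponential, and we only assume that the short-range region creates no flux. This covers full absorption, full reflection, and all intermediate cases.

For $r\to\infty$, the physical solution is such that

$$u=r-\bar a+O(r^{-3}),\qquad \chi=be^{ir}+O(r^{-1}). \tag{9}$$

The scattering length is $a=\bar a/\kappa$, and $\beta=-\mathrm{Im}\,a$ includes both inelastic and reactive losses. The conserved flux $\mathrm{Im}(u^*u'+\chi^*\chi')$ equals $|b|^2-\kappa\beta$ and cannot be positive. Hence $|b|^2\le\kappa\beta$.

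### 3.2 Bounds on the scattering length

We compare $\psi$ with the real solution $\varphi$ of Eq. (8) that vanishes exponentially at the origin. The Appendix shows that it can be normalized as

$$u=r-\bar a_0+O(r^{-3}),\qquad \chi=A\sin(r+\phi)+O(r^{-1}),\qquad A\ge0. \tag{10}$$

The Wronskian of $\varphi$ and $\psi$ is constant, and it vanishes at the origin. Its value at infinity gives $|\bar a-\bar a_0|=A|b|$. Since $|b|^2\le\kappa\beta\le|\bar a-\bar a_0|$, we obtain

$$|\bar a-\bar a_0|\le A^2. \tag{11}$$

The quantities $\bar a_0$ and $A$ only depend on $\Lambda$. For $\Lambda\ge500$, the Appendix proves that

$$\bar a_0\ge\tfrac12\sqrt\Lambda,\qquad A\le22\,\Lambda^{1/4}e^{-K/2}, \tag{12}$$

where

$$K=\Lambda^{1/3}\int_0^1\frac{dp}{p^{1/3}(1-p^2)^{1/6}}=\frac{\Gamma(1/3)\Gamma(5/6)}{2\,\Gamma(7/6)}\,\Lambda^{1/3}\approx1.6298\,\Lambda^{1/3}. \tag{13}$$

Combining Eqs. (11) and (12) gives the main result. **For $\Lambda\ge500$, and for any short-range condition that creates no flux,**

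$$\boxed{\ \mathrm{Re}\,a\ge0.498\,R_6,\qquad \beta\le490\,R_6\,e^{-K}.\ } \tag{14}$$

The exponent $K$ is also the one given by Landau's semiclassical rule [13], applied to the energy shell $p^2(p^2-1)=s^2$. I therefore expect it to be optimal, but I do not prove a lower bound on $\beta$.

### 3.3 Collision rates for NaK and NaRb

For identical bosons of small relative wave number $k$, the threshold laws give $k_{\rm el}=8\pi\hbar k|a|^2/\mu$ and $k_{\rm loss}=8\pi\hbar\beta/\mu$. Equation (14) then yields

$$\gamma=\frac{k|a|^2}{\beta}\ge\frac{kR_6}{2000}\,e^{K}. \tag{15}$$

Table 1 applies these formulas at the collision energy of Refs. [1, 2]. The dipole moment decreases for high vibrational levels [14], and I assume $d'=d/2$. This is an estimate, and I have not identified the levels $v$ and $v'$. Other values can be inserted using $\Lambda\propto dd'\sqrt{\delta_F}$.

**Table 1.** Threshold-law bounds at $E/k_B=300$ nK, with $d'=d/2$. The values of $d$ are those of Refs. [6] and [1].

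| Molecule | $d$ (a.u.) | $\delta_F$ (MHz) | $\Lambda$ | $R_6$ ($a_0$) | $kR_6$ | $k_{\rm loss}$ (cm$^3$ s$^{-1}$) | $\gamma$ |
|---|---|---|---|---|---|---|---|
| $^{23}$Na$^{39}$K | 1.095 | 30 | 561 | 1044 | 0.342 | $<2.1\times10^{-12}$ | $>110$ |
| $^{23}$Na$^{87}$Rb | 1.304 | 10 | 1085 | 1888 | 0.824 | $<7.6\times10^{-14}$ | $>7700$ |

The NaK bound is about 50 times the value of Ref. [2], and the NaRb bound passes the criterion for evaporative cooling. Note that this compares a bound in a reduced model with numerical results obtained in a large basis. Finite-energy corrections are not included, and they matter more for NaRb.

### 3.4 Role of the neglected terms

This subsection contains estimates, not proofs.

*Bright states.* The coupling (5) has the norm $\sqrt3\,C_3/R^3$. The bright states thus shift the states $|kl\rangle$ by at most about $3s^2\delta_F/0.42G$, in units of $h\delta_F$. For $G=10\,\delta_F$, this is 18 % at the complex crossing $|s|=1/2$ that controls the loss. The shift reaches unity at $s\approx1.2$.

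The tunneling factor to that point is $\exp\big(-\frac23\Lambda^{1/3}\int_0^{1.2}\sqrt{E_+}\,s^{-4/3}ds\big)\approx\exp(-1.0\,\Lambda^{1/3})$. It is about $2\times10^{-4}$ for NaK and $3\times10^{-5}$ for NaRb. The bounds (14) on $\beta/R_6$ are $7\times10^{-4}$ and $3\times10^{-5}$. The orders of magnitude of Table 1 should thus hold for $G\gtrsim10\,\delta_F$.

*Off-resonant optical lines.* As in the original scheme, $|D\rangle$ is exactly dark only for $j_e=1$. The level $j_e=3$ receives a population of about $G\Delta/[2(10B_e+\Delta)^2]$, with $B_e$ the excited rotational constant. This amounts to a few $10^{-4}$, so that a long-lived excited level is still required. Off-resonant lines also shift the $j=1$ levels. The scalar shift only redefines $\delta_F$, but the tensor shift can be comparable to $\delta_F$ and must be compensated.

*Other terms.* The dropped rotational channels give a van der Waals term of relative size $\delta_F/B$, about 1 %. I also ignore the hyperfine structure, the photon recoil, the vibrational transition dipoles and the higher multipoles. The latter couple the pair $2+2$ to the nearly degenerate pair $0+3$ [8].

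## Conclusion

Two Raman pairs with a relative phase of $2\pi/3$ select a single dark state. When its $j=2$ part belongs to a vibrational level with $B'\approx B/2$, two such molecules experience a strong and isotropic repulsion. In the strong-dressing model, their efficiency $\gamma$ grows at least as $\exp(1.629\,\Lambda^{1/3})$, up to the prefactor of Eq. (15), and it does not rely on a narrow scattering resonance. The natural next steps are to identify $v$, $v'$ and the excited level from spectroscopic data, and to include the terms of Subsection 3.4 in a close-coupling calculation.

## Appendix: Derivation of the bounds (12)

We assume $\Lambda\ge500$ and set $\eta=\Lambda^{-1/3}<0.126$. Indices $j$ run from 0 to 5 and are taken modulo 6.

### A.1 Laplace transform

Let $y_0,\dots,y_5$ be the Laplace transforms, for $\mathrm{Re}\,t>0$, of the following functions built on $\varphi$:

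$$u'',\quad ru'',\quad r^2u'',\quad \chi''+\chi,\quad r(\chi''+\chi),\quad r^2(\chi''+\chi)-6\chi.$$

There are no boundary terms at $r=0$. Equation (8) becomes $-y'=My$, namely

$$-y_j'=c_jy_{j+1}+\delta_{j4}\frac{6y_3}{1+t^2},\qquad c=\left(1,1,\frac\Lambda{1+t^2},1,1,\frac\Lambda{t^2}\right). \tag{A1}$$

We define

$$\rho=(c_2c_5)^{1/6}=\Lambda^{1/3}t^{-1/3}(1+t^2)^{-1/6},\qquad S(t)=\int_0^t\rho\,dt.$$

For $t\to\infty$, we use $S$ as the variable and divide $y_j$ by $\rho^{(j\bmod3)-1}$. The matrix of the system becomes the cyclic shift, plus a traceless diagonal term of order $1/S$, plus $O(S^{-2})$. The formal solutions thus vary as $\exp(-e^{in\pi/3}S)$, with no power of $S$ in front.

The behavior of $\varphi$ at the origin implies that $y$ decays at least as fast as $\exp[-(3+o(1))(\Lambda t)^{1/3}]$ on the real axis. This selects $n=0$. In a sector around that axis, we thus have

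$$y_j=N\rho^{(j\bmod3)-1}e^{-S}\,(1+o(1)), \tag{A2}$$

and we choose the sign of $\varphi$ so that $N>0$.

For real $t$, the entries of $M$ are nonnegative. All the $y_j$ are therefore positive and decreasing. In particular $u'(\infty)=y_0(0)>0$, which justifies the normalization (10). Integration by parts then gives

$$y_0(0)=1,\qquad y_1(0)=\bar a_0,\qquad |y_3(i)|=A. \tag{A3}$$

Since $\chi''+\chi=O(r^{-2})$, $y_3$ is continuous up to the imaginary axis. For $t\to0^+$, $y_2$ and $y_3$ are bounded, while $y_4$ and $y_5$ are $O(1/t)$.

### A.2 Estimates on the real axis

If a vector $Z(t)$ satisfies $Z'\le M^{\mathsf T}Z$ componentwise, then $Z\cdot y$ is nonincreasing. We use this property twice.

**Bound on $\bar a_0$.** With $\tau=\sqrt\Lambda\,t$ and $\theta=0.94$, we take

$$\begin{aligned}
Z_0&=\Lambda^{1/2}\left(-\tfrac12+\tfrac{\theta\tau^3}{72}-\tfrac{\tau^4}{960}\right), & Z_3&=\tfrac{\theta\tau^2}2-\tfrac{\tau^3}{12},\\
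Z_1&=1-\tfrac\tau2+\tfrac{\theta\tau^4}{288}-\tfrac{\tau^5}{4800}, & Z_4&=\Lambda^{-1/2}\left(\tfrac{\theta\tau^3}6-\tfrac{\tau^4}{48}\right),\\
Z_2&=\Lambda^{-1/2}\left(\tau-\tfrac{\tau^2}4+\tfrac{\theta\tau^5}{1440}-\tfrac{\tau^6}{28800}\right), & Z_5&=\Lambda^{-1}\left(\tfrac{\theta\tau^4}{24}-\tfrac{\tau^5}{240}\right).
\end{aligned}$$

The five conditions with $j\ne3$ are equalities. The one with $j=3$ holds for $\tau\le5.5$, because there $Z_4\ge0$, $\sqrt\Lambda Z_2\ge\tau-\tau^2/4$ and $\theta\le(1+t^2)^{-1}\le1$.

At $\tau=5.5$, the six polynomials are approximately 0.72, 0.19, 0.26, 0.35, 7.0 and 14.9, so that $Z\cdot y>0$. At $t=0$, one has $Z\cdot y=\bar a_0-\sqrt\Lambda/2$. This proves the first bound of Eq. (12).

**Bound on $N$.** Let $P=(\prod_jy_j)^{1/6}$. Applied to Eq. (A1), the inequality of arithmetic and geometric means gives $-P'/P\ge\rho$. Hence $N\le Pe^S$ for all $t>0$.

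For $t\le t_0=4/\sqrt\Lambda$, we set $\Lambda_0=\Lambda/(1+t_0^2)$ and take

$$Z=\left(1,\ t,\ \tfrac{t^2}2,\ \tfrac{\Lambda_0t^3}6,\ \tfrac{\Lambda_0t^4}{24},\ \tfrac{\Lambda_0t^5}{120}\right).$$

The same inequality of means yields $1\ge Z\cdot y\ge6P\,(\Lambda_0^3t_0^{15}/34560)^{1/6}$ at $t_0$. Since $S(t_0)\le\frac32\,4^{2/3}<3.78$, we get

$$N\le1.33\,\Lambda^{3/4}. \tag{A4}$$

### A.3 A path from $t=i$ to infinity

The function $S$ is a Schwarz–Christoffel map. It sends the first quadrant onto the region bounded by the positive real axis, the segment from 0 to $S(i)=Ke^{i\pi/3}$, and the half-line leaving $S(i)$ at the angle $\pi/6$.

We follow the preimage $t(\ell)$ of the horizontal half-line issued from $S(i)$, where $\ell$ is the arc length. From now on, primes denote $d/d\ell$. Along this path, $\arg t\to0$ and

$$\mathrm{Re}\,S=\frac K2+\sigma(\ell),\qquad \sigma=\int_0^\ell|\rho|\,d\ell. \tag{A5}$$

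We write $t-i=\zeta e^{i\alpha}$ and $t'=e^{i\vartheta}$. The condition $\rho t'>0$ reads $6\vartheta=2\arg t+\arg(t+i)+\alpha$. Initially $\vartheta=\alpha=3\pi/10$. Afterwards $\mathrm{Im}\,t$ increases, and $0\le\alpha\le\arg t\le\arg(t+i)\le\pi/2$. The difference $\xi=\vartheta-\alpha$ obeys

$$\xi'=\frac{\sin(\vartheta-\arg t)}{3|t|}+\frac{\sin(\vartheta-\arg(t+i))}{6|t+i|}-\frac{5\sin\xi}{6\zeta}.$$

This is negative whenever $\xi>0$, so that $\xi\le0$ throughout. Then $\alpha$ is nonincreasing, and $\vartheta\ge2\alpha/3$ gives $|\xi|\le\pi/10$. Since $\zeta'=\cos\xi$, we have

$$d\zeta\le d\ell\le\nu\,d\zeta,\qquad \nu=1.052. \tag{A6}$$

We also use $1+\zeta^2\le|t|^2\le(1+\zeta)^2$, $4+\zeta^2\le|t+i|^2\le(2+\zeta)^2$ and $|t|\le|t+i|$. They imply

$$\frac1{|\rho|}\le\eta\,\zeta^{1/6}\left(\zeta+\tfrac43\right)^{1/2},\qquad \varepsilon\equiv\frac6{|\rho||1+t^2|}\le\frac{6\eta}{\zeta^{5/6}(4+\zeta^2)^{1/4}}. \tag{A7}$$

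The last bound, multiplied by $\zeta$, is largest at $\zeta^2=2$. Hence $\varepsilon\zeta\le0.512$.

### A.4 Estimate along the path

With $m=|t^2/(1+t^2)|^{1/4}$, we define $x_j=|y_j|/w_j$, where

$$w=\left(\frac m{|\rho|},\ m,\ m|\rho|,\ \frac1{m|\rho|},\ \frac1m,\ \frac{|\rho|}m\right).$$

Equation (A1) gives, almost everywhere,

$$-x_j'\le|\rho|\,x_{j+1}+(\ln w_j)'\,x_j+\delta_{j4}\,\varepsilon x_3. \tag{A8}$$

Let $U=\zeta\,(\ln|1+t^{-2}|)'$ and $V=\zeta\,(\ln|t|)'$. One has $|U|\le2/(|t||t+i|)\le1/|t|$ and $|V|\le\zeta/|t|$, so that $U^2+V^2\le1$. We introduce the vector

$$F=\frac{(5,-1,-11,-1,5,7)\,U+8(1,1,-1,1,1,-1)\,V+4(0,-1,-2,0,2,1)\,\varepsilon\zeta}{24\,\zeta}.$$

By direct differentiation of the weights,

$$F_j-F_{j-1}=(\ln w_j)'+\frac\varepsilon2(\delta_{j3}+\delta_{j4})-\frac\varepsilon6.$$

We multiply Eq. (A8) by $x_j$, sum over $j$, and use $2x_3x_4\le x_3^2+x_4^2$. This gives

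$$-\tfrac12(\|x\|^2)'\le\left(|\rho|+\frac\varepsilon6\right)\|x\|^2+\sum_j\left[F_j(x_j^2-x_{j+1}^2)-\frac{|\rho|}2(x_j-x_{j+1})^2\right].$$

Each bracket is at most $F_j^2(x_j^2+x_{j+1}^2)/|\rho|$. Therefore

$$-(\ln\|x\|)'\le|\rho|+\frac\varepsilon6+\frac{\Phi}{|\rho|},\qquad \Phi=\max_j\,(F_{j-1}^2+F_j^2). \tag{A9}$$

Consider two consecutive components of $24\zeta F$. Their $(U,V)$ part has a norm of at most $(125+\sqrt{6409})^{1/2}<14.4$, the largest value being reached for the components 1 and 2. Their $\varepsilon$ part has a norm of at most $0.512\sqrt{80}<4.6$. Hence $\Phi\le(19/24\zeta)^2$.

We integrate Eq. (A9) from $\ell_0=2\Lambda^{-2/5}<1/6$ to infinity. On that range $\zeta\ge\zeta_0=1.9\,\eta^{6/5}$. In Eq. (A7), we use $(4+\zeta^2)^{-1/4}\le\min(2^{-1/2},\zeta^{-1/2})$ and $(\zeta+\frac43)^{1/2}\le\zeta^{1/2}+(\frac43)^{1/2}$. We obtain

$$\int_{\ell_0}^\infty\frac\varepsilon6\,d\ell\le\nu\eta\left(7.144-4.242\,\zeta_0^{1/6}\right)\le0.54,$$

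$$\int_{\ell_0}^\infty\frac\Phi{|\rho|}\,d\ell\le\left(\tfrac{19}{24}\right)^2\nu\eta\left(1.386\,\zeta_0^{-5/6}+3\,\zeta_0^{-1/3}\right)\le1.00.$$

Both middle expressions increase with $\eta$, so that it suffices to evaluate them at $\Lambda=500$.

Equations (A6) and (A7) also give $\sigma(\ell_0)\ge\frac65\,2^{5/6}(\frac32)^{-1/2}>1.74$. Finally, Eqs. (A2) and (A5) show that $\|x\|e^\sigma\to\sqrt6\,Ne^{-K/2}$ at infinity. Altogether,

$$\|x(\ell_0)\|\le\sqrt6\,N\,e^{-K/2-0.20}. \tag{A10}$$

### A.5 Neighborhood of $t=i$

For $0<\ell\le\ell_0$, one has $|t|\ge1$ and $|1+t^2|\ge2\ell/\nu$. The vector

$$Z=z(\ell)\left(\tfrac{\Lambda\ell^3}6,\ \tfrac{\Lambda\ell^4}{24},\ \tfrac{\Lambda\ell^5}{120},\ 1,\ \ell,\ \tfrac{\ell^2}2\right),\qquad z=\exp\left(3\nu\ell+\frac{\nu\Lambda^2\ell^5}{1200}\right),$$

thus satisfies $Z'\ge|M|^{\mathsf T}Z$, where $|M|$ is the matrix of moduli. The sum $\sum_jZ_j|y_j|$ is then nondecreasing, and its term $j=3$ tends to $A$ as $\ell\to0$.

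We apply the Cauchy–Schwarz inequality at $\ell_0$. With $q=|\rho|\ell_0$, it gives

$$A\le z\,w_3\left[1+q^2+\frac{q^4}4+|t|^4\left(\frac{q^6}{6^2}+\frac{q^8}{24^2}+\frac{q^{10}}{120^2}\right)\right]^{1/2}\|x(\ell_0)\|.$$

Since $q\le(16\nu)^{1/6}<1.601$ and $|t|\le7/6$, the square root is smaller than 2.5. Moreover, $z\le e^{0.56}$ and $w_3\le\eta\,[\ell_0(2+\ell_0)]^{5/12}\le1.85\,\Lambda^{-1/2}$. Inserting Eqs. (A4) and (A10), we arrive at

$$A\le2.5\times1.85\times\sqrt6\times1.33\times e^{0.36}\,\Lambda^{1/4}e^{-K/2}<22\,\Lambda^{1/4}e^{-K/2},$$

which is the second bound of Eq. (12).

## References

[1] M. Lepers, *Structure and interactions of atoms and diatomic molecules: from ultracold gases to doped solids*, habilitation thesis, arXiv:2511.02890 (2025).

[2] G. Hovhannesyan, C. Karam, R. Vexiau, L. Karpa, M. Lepers, N. Bouloufa-Maafa and O. Dulieu, arXiv:2602.12069 (2026).

[3] A. V. Avdeenkov, M. Kajita and J. L. Bohn, Phys. Rev. A **73**, 022707 (2006); G. Wang and G. Quéméner, New J. Phys. **17**, 035015 (2015).

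[4] T. Karman and J. M. Hutson, Phys. Rev. Lett. **121**, 163401 (2018); L. Lassablière and G. Quéméner, *ibid.* **121**, 163402 (2018).

[5] T. Xie *et al.*, Phys. Rev. Lett. **125**, 153202 (2020).

[6] C. Karam *et al.*, Phys. Rev. Research **5**, 033074 (2023).

[7] J. R. Morris and B. W. Shore, Phys. Rev. A **27**, 906 (1983).

[8] E. F. Walraven and T. Karman, arXiv:2401.05958 (2024).

[9] K. Feng, H. Yang, H. J. Jóźwiak and T. Karman, arXiv:2607.25774 (2026).

[10] B. Mukherjee and M. Tomza, arXiv:2607.29611 (2026).

[11] C. V. Ciobanu, S.-K. Yip and T.-L. Ho, Phys. Rev. A **61**, 033607 (2000).

[12] W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Wiley, 1965), Theorems 12.3 and 19.1.

[13] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §52.

[14] R. Vexiau, M. Lepers, M. Aymar, N. Bouloufa-Maafa and O. Dulieu, arXiv:1502.05636 (2015).
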